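\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Crowds with several populations]{On the mean field type control problems arising from crowds with several populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the optimal control of a crowd of Brownian agents made of $K$ populations, in which each agent interacts only with its close neighbors. We prove that at large scales this problem converges to a mean field type control problem with a local Lagrangian, and we describe the Lagrangians which arise. If $K$ does not exceed the space dimension $d$, the limit Lagrangian is convex, however nonconvex the individual costs are. For every $K>d$, both convexity and uniqueness can fail. We end with a consequence for lanes in pedestrian flows.
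\end{abstract}

\maketitle

\section{Introduction}

Two continuum theories describe large groups of rational agents. In the mean field games of J-M. Lasry and P-L. Lions \cite{LL}, the agents compete. In mean field type control \cite{BFY}, they follow a common policy. Y. Achdou and M. Lauri\`ere \cite{AL} studied the partial differential equations of the second theory. They obtained classical solutions for some Hamiltonians which depend on the density through a convolution. For pedestrians they used, formally, Hamiltonians $H(m,p)$ which depend on the pointwise value of the density, and they proved uniqueness when $mH(m,p)$ is strictly convex in $m$ and strictly concave in $p$. The weak theory in \cite{AL2} rests on the same convexity. Counterflows are described by models with several populations, see \cite{LW,AD}.

This raises two questions. Does a crowd whose members react to a few neighbors obey a local model at all? If it does, is convexity a feature of special costs or a general law?

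The available limit theorems concern weak interactions, in which an agent feels an average over a diverging number of other agents. We refer to \cite{La} for control problems, to \cite{DDJ,Mu} for sharp rates, to \cite{GK} for interactions through the velocities, and to \cite{Ca,FGL} for games with slowly shrinking kernels. J. Feng \cite{Fe} has proposed a theory of hydrodynamic limits for deterministic action minimizing particles. There, as in \cite{DEHZ}, the medium oscillates but the interaction remains weak, and strong interactions are left open. The result closest to ours in form is that of P. Gladbach, E. Kopfer, J. Maas and L. Portinale \cite{GKMP}, who homogenize a convex transport cost for one continuous density on a periodic graph.

Here the range of the interaction, the distance between neighbors and the noise are all of order one, and only the size of the domain tends to infinity. There are $K$ populations in dimension $d$. The cost of an agent is a function of its control and of the types, positions and controls of its neighbors. It need not be convex or even continuous. We prove the following.
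\begin{itemize}
\item The control problem converges to a first order mean field type control problem with a local Lagrangian (Theorem \ref{th:conv}).
\item This Lagrangian is quasiconvex with respect to divergence free fields (Corollary \ref{cor:qc}). Conversely, every function of polynomial growth with this property is, up to a constant, a limit of such Lagrangians (Theorem \ref{th:inv}).
\item The convexity condition of \cite{AL}, in its non strict form, holds for all individual costs if and only if $K\le d$. The same threshold governs the uniqueness of the optimal density when a strictly convex cost, however small, is added (Theorems \ref{th:uniq} and \ref{th:non}).
\end{itemize}
In the plane, two crossing crowds thus always have a convex Lagrangian, and three need not.

The lower bound adapts the blow-up method of I. Fonseca and S. M\"uller \cite{FM92}, and the notion of quasiconvexity is the one studied in \cite{FM99}. The main work is in the upper bound. We must cut a closed group out of a crowd whose populations flow through each other, without knowing in advance which agents will leave and without piling up those who do.

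\subsection{Model and assumptions}

Fix integers $d,K\ge1$, a viscosity $\nu\ge0$ and a range $R>0$. A \emph{system} is a finite family of agents on a torus $\T^d_L=\R^d/L\Z^d$, or in $\R^d$. Agent $i$ has a fixed type $k_i\in\{1,\dots,K\}$, and its position satisfies
\begin{equation}\label{eq:sde}
dX_i=a_i\,dt+\sqrt{2\nu}\,dW_i ,
\end{equation}
where the $W_i$ are independent Brownian motions. The controls $a_i$ take their values in $\R^d$, are locally integrable in time, and are nonanticipative functions of all the $W_j$. The controls and the initial positions may also depend on an auxiliary random variable independent of the $W_j$.

The neighborhood of agent $i$, its running cost and the total running cost are
\[
\omega_i=\sum_{j\ne i,\ |X_j-X_i|\le R}\delta_{(k_j,X_j-X_i,a_j)},\qquad f_i=f(k_i,a_i,\omega_i),\qquad F=\sum_if_i ,
\]
where $f$ is a Borel function. Let $n_i(r)$ be the number of agents within distance $r$ of $X_i$, agent $i$ included. For $r\le R$ this is a function $n(\omega_i,r)$ of the neighborhood. We assume that there are $q>1$, $\theta>0$, $r_0\in(0,R]$ and $C_0$ such that:
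\begin{itemize}
\item[$(H_1)$] $C_0^{-1}\big(|a|^q+n(\omega,r_0)^\theta\big)-C_0\le f(k,a,\omega)\le C_0\big(|a|^q+n(\omega,R)^\theta\big)$.
\item[$(H_2)$] For every $\delta>0$ there is $C_\delta$ such that, whenever $\omega'\le\omega$,
\[
f(k,a,\omega')\le f(k,a,\omega)+\delta\big(|a|^q+n(\omega,R)^\theta\big)+C_\delta .
\]
\end{itemize}
Assumption $(H_2)$ says that removing neighbors does not increase the cost, to leading order at high speeds or densities.

\medskip
\noindent\textbf{Example.} Let $s_i=\sum_j\rho_{k_ik_j}(X_j-X_i)$, where the kernels $\rho_{kl}\ge0$ are bounded, compactly supported, and bounded away from zero near the origin. Take
\[
f_i=\big(c+\min(s_i,s_*)\big)^{\frac{\alpha}{\beta-1}}|a_i|^{\frac{\beta}{\beta-1}}+s_i^\theta ,\qquad c,s_*,\alpha>0,\quad\beta>1 .
\]
This is the individual version of the congestion Hamiltonian $-|p|^\beta/(c+m)^\alpha+m^\theta$ of \cite{AL}, up to a constant in the first term, with the congestion factor frozen above an arbitrary level $s_*$. The restriction $\alpha\le1$, used for uniqueness in \cite{AL}, is not made. Any bounded Borel term may be added, for instance to model cohesion or alignment.

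\medskip
A system is observed at a scale $\ell$ through its densities, fluxes and cost:
\begin{gather*}
\mu_k^\ell(t)=\ell^{-d}\sum_{k_i=k}\delta_{X_i(\ell t)/\ell},\qquad
\zeta_k^\ell=\ell^{-d}\sum_{k_i=k}a_i(\ell t)\,\delta_{X_i(\ell t)/\ell}\,dt,\\
J^\ell=\ell^{-d}\sum_if_i(\ell t)\,\delta_{X_i(\ell t)/\ell}\,dt .
\end{gather*}
Let $\M$ be the space of $K\times(d+1)$ matrices $w$, with rows $w_k=(m_k,z_k)\in\R\times\R^d$. We write $w^\ell$ for the $\M$-valued measure with rows $(\mu_k^\ell(t)\,dt,\zeta_k^\ell)$.

Let $\T^d=\T^d_1$, $T>0$ and $Q=[0,T]\times\T^d$. The control problem on $\T^d_L$ is
\begin{equation}\label{eq:VL}
V^L=\inf\E\big[J^L(Q)+h(\mu^L)\big].
\end{equation}
The function $h$ is continuous on $C([0,T];\mathcal M_+(\T^d))^K$, where measures carry the weak topology, and is bounded on sets of bounded mass. It contains the terminal cost, the potentials and any long range interaction. We assume the following of the initial data.
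\begin{itemize}
\item[$(H_0)$] The initial positions are deterministic, $\sum_in_i(1)^\theta=O(L^d)$ at $t=0$, and $\mu_k^L(0)$ converges weakly to $m_{0,k}\in L^{1+\theta}(\T^d)$, with $\bar m_k:=\int m_{0,k}>0$.
\end{itemize}

Let $\cC\subset\M$ be the convex cone defined by $m_k\ge0$, and $z_k=0$ whenever $m_k=0$. Let $\cC_+$ be its interior, where all the $m_k$ are positive. Set
\[
\Phi(w)=\sum_k\Big(m_k+m_k^{1+\theta}+\frac{|z_k|^q}{m_k^{q-1}}\Big)\ \text{ on }\cC\quad(\text{with }0/0=0),\qquad\Phi=+\infty\ \text{ elsewhere}.
\]
This function is convex, lower semicontinuous and superlinear. A function $w:Q\to\M$ is an \emph{admissible flow} if $\int_Q\Phi(w)<\infty$ and
\begin{equation}\label{eq:ce}
\partial_tm_k+\dive z_k=0,\qquad k=1,\dots,K,
\end{equation}
with $m$ weakly continuous in time and $m(0)=m_0$. The limit problem will be
\begin{equation}\label{eq:V}
V=\inf\Big\{\int_Q\bar f(w)\,dt\,dx+h(m)\ :\ w\text{ admissible}\Big\},
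\end{equation}
for an effective Lagrangian $\bar f$ which depends only on $f$ and $\nu$.

\begin{remark}
Define
\begin{equation}\label{eq:H}
\cH(m,p)=\min_z\Big(\bar f(m,z)+\sum_kp_k\cdot z_k\Big).
\end{equation}
When $h$ is a terminal cost, the optimality system of \eqref{eq:V} is formally
\[
\partial_tu_k+\partial_{m_k}\cH(m,\nabla u)=0,\qquad\partial_tm_k+\dive\partial_{p_k}\cH(m,\nabla u)=0 .
\]
For $K=1$ and $\cH=mH$, this is the local system of \cite{AL} without diffusion. The macroscopic viscosity $\nu/L$ vanishes, but the noise remains of order one at the scale of the interaction and enters $\bar f$.
\end{remark}

\begin{remark}
Hard cores and unbounded congestion factors in front of $|a|^q$ are excluded by $(H_1)$. We do not obtain a rate of convergence.
\end{remark}

\section{Convergence results}\label{sec:conv}

\subsection{Notations and two lemmas}

In this section we add $C_0$ to $f$, so that the lower bound in $(H_1)$ holds without the term $-C_0$. This changes the total cost by a constant. The effective Lagrangian of the original cost is recovered by subtracting $C_0\sum_km_k$.

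A system restarted at a deterministic or independent time is again a system, since its past can be included in the auxiliary variable. The same holds after conditioning on the past.

For a configuration $x=(x_i)$, set $P(x)=\sum_in_i(1)^\theta$. The sum $\sum_in_i(r)^\theta$ is comparable with $\sum_\square(\#\square)^{1+\theta}$, where $\#\square$ is the number of points in a cube $\square$ of a grid of mesh comparable with $r$. This has three consequences.
\begin{itemize}
\item[$(P_1)$] For every set $S$, with $C$ depending only on $d$, $\theta$ and $r'/r$,
\[
\sum_{x_i\in S}n_i(r')^\theta\le C\sum_{\dist(x_i,S)\le r'}n_i(r)^\theta .
\]
In particular $F$ is comparable with $\sum_i|a_i|^q+P(X)$.
\item[$(P_2)$] $P(x\cup y)\le C(P(x)+P(y))$. If $|x_i-x_j|\le c(1+|y_i-y_j|)$ for all $i,j$, then $P(y)\le C(c)P(x)$.
\item[$(P_3)$] If the $x_i$ are independent, then $\E P(x)\le C\sum_\square\big(\E\#\square+(\E\#\square)^{1+\theta}\big)$, the sum being over unit cubes. This is the usual moment bound for sums of independent Bernoulli variables.
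\end{itemize}

The first lemma confines the noise of each agent.

\begin{lemma}\label{lem:Z}
For every $\varrho>0$ there are processes $Z_i,b_i$, adapted to $W_i$, such that
\[
dZ_i=b_i\,dt+\sqrt{2\nu}\,dW_i,\quad Z_i(0)=0,\quad|Z_i|\le\varrho,\quad\sup_t\E|b_i(t)|^{2q}\le C\varrho^{-2q},
\]
where $C$ depends only on $d,q,\nu$.
\end{lemma}

\begin{proof}
We may assume $\nu>0$ and, by scaling, $\varrho=1$. Let $p=2q$ and use the drift $b(z)=-2\nu(p+2)z/(1-|z|^2)$. The function $\phi=(1-|z|^2)^{-p}$ satisfies
\[
\nu\Delta\phi+b\cdot\nabla\phi=\frac{2\nu pd}{(1-|z|^2)^{p+1}}-\frac{4\nu p|z|^2}{(1-|z|^2)^{p+2}}\le C-\phi .
\]
Hence the solution never reaches the unit sphere, and $\E\phi(Z_i(t))$ is bounded.
\end{proof}

We take $\varrho=1$, except in \S\ref{sec:inv}. We call $\xi_i=X_i-Z_i$ the \emph{center} of agent $i$. Any adapted absolutely continuous motion of the centers is produced by the controls $a_i=\dot\xi_i+b_i$.

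Fluxes can be computed from the centers. Suppose that there are $O(\ell^d)$ agents and that $\E\sum_i\int_0^{\ell T}|\dot\xi_i|\,dt=O(\ell^{d+1})$. Then, for every smooth $\varphi$,
\begin{equation}\label{eq:flux}
\int\varphi\,d\zeta_k^\ell-\ell^{-d-1}\sum_{k_i=k}\int_0^{\ell T}\varphi(t/\ell,\xi_i/\ell)\,\dot\xi_i\,dt\longrightarrow0\quad\text{in }L^1 .
\end{equation}
Indeed, replace $X_i$ by $\xi_i$ in $\varphi$ and write $b_i\,dt=dZ_i-\sqrt{2\nu}\,dW_i$. The term in $dZ_i$ is $O(1/\ell)$ after an integration by parts, and the term in $dW_i$ has variance $O(\ell^{-d-1})$.

We shall also use It\^o's formula in the form
\begin{equation}\label{eq:ito}
\Big[\int\varphi\,d\mu_k^\ell\Big]_0^t=\int_0^t\!\!\int\Big(\partial_t\varphi+\frac\nu\ell\Delta\varphi\Big)d\mu_k^\ell\,ds+\int_0^t\!\!\int\nabla\varphi\cdot d\zeta_k^\ell+M_t ,
\end{equation}
where $M$ is a martingale with $\E M_t^2=2\nu\ell^{-d-1}\E\int_0^t\!\int|\nabla\varphi|^2d\mu_k^\ell\,ds$.

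For two configurations with the same number of points of each type, let
\[
D(x,y)=\min_\pi\sum_i|x_i-y_{\pi(i)}|^q ,
\]
where $\pi$ ranges over the bijections which preserve the types. Thus $D$ is the sum over the types of the transport costs $W_q^q$ between the counting measures. The next lemma is a form of Mather's shortening principle, see \cite[Chapter 8]{Vi}.

\begin{lemma}\label{lem:match}
Let $x^s$, $0\le s\le1$, be obtained by moving $x$ to $y$ at constant speed along an optimal matching. Then $P(x^s)\le C(P(x)+P(y))$.
\end{lemma}

\begin{proof}
By $(P_2)$ and symmetry, it suffices to prove that $|x_i-x_j|\le C|x_i^s-x_j^s|$ for two points of the same type and $0<s\le\frac12$. Let $u=x_i^s-x_j^s$, taking the shortest representative on a torus. Write the displacements of the two points as $c+e$ and $c-e$, and set
\[
\psi(e)=|c+e|^q+|c-e|^q-2|c|^q .
\]
Exchanging the two destinations gives the displacements $c\pm((1-2s)e+u)$. By optimality and convexity,
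\[
\psi(e)\le\psi\big((1-2s)e+u\big)\le(1-2s)\psi(e)+2s\,\psi\big(u/(2s)\big),
\]
so that $\psi(e)\le\psi(u/(2s))$. Now $\psi(e)$ is comparable with $(|c|+|e|)^{q-2}|e|^2$. This follows from Taylor's formula if $|e|\le|c|/2$, and from homogeneity and strict convexity otherwise. Since $t\mapsto(|c|+t)^{q-2}t$ is increasing, we obtain $2s|e|\le C|u|$. Finally $|x_i-x_j|\le|u|+2s|e|$.
\end{proof}

A \emph{transfer} from $x$ to $y$ in time $\sigma$ means that the centers follow this interpolation. It costs at most
\begin{equation}\label{eq:transfer}
C\Big(\sigma^{1-q}D(x,y)+\sigma P(x)+\sigma P(y)+\sum_i\int|b_i|^qdt\Big).
\end{equation}

\subsection{The effective Lagrangian and the lower bound}

Let $Q_0=(0,1)^{d+1}$. Fix a sequence $\varphi_j\in C_c^\infty(Q_0)$ which is dense in $C_0(Q_0)$, and set
\[
\mathbf d(w,w')=\sum_{j\ge1}2^{-j}\min\big(1,|\langle w-w',\varphi_j\rangle|\big).
\]
For a constant $w\in\M$, define
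\begin{equation}\label{eq:def}
\bar f(w)=\lim_{\eps\downarrow0}\ \inf\big\{\E J^\ell(Q_0)\ :\ \ell\ge1/\eps,\ \ \E\,\mathbf d(w^\ell,w)\le\eps\big\}.
\end{equation}
The infimum is over the scales $\ell$ and all the systems on tori of side at least $\ell$. Agents may enter and leave the observed cube freely. The function $\bar f:\M\to[0,+\infty]$ is lower semicontinuous.

If $w^\ell$ converges in law to $w$ on an open set $U$, with bounded expected costs, then $w$ is a function and
\begin{equation}\label{eq:coerc}
\E\int_U\Phi(w)\le C\liminf\E J^\ell(U).
\end{equation}
To see this, let $\phi_s$ be a mollifier of small radius $s$ in $(t,x)$. Jensen's inequality and $(H_1)$ give $\int_{U'}\Phi(\phi_s*w^\ell)\le CJ^\ell(U)$ for $U'\Subset U$ and large $\ell$. For the term $m_k^{1+\theta}$, one first bounds the mollified density by an average of the numbers $\#\square$. Then let $\ell\to\infty$ and $s\to0$.

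\begin{lemma}\label{lem:f}
\begin{enumerate}
\item $C^{-1}\Phi\le\bar f\le C\Phi$.
\item Let $w\in\cC$ and $U=(0,3)\times(-1,2)^d$. There is a sequence of systems, with $\ell\to\infty$, on tori of side at least $3\ell$, such that vaguely on $U$ we have $w^\ell\to w$ in probability and $\E J^\ell\to\bar f(w)\,dt\,dx$.
\item If $w\in\cC$ and $e\in\M$ has rows $(\eps_k,0)$ with $0\le\eps_k\le\eps\le1$, then $\bar f(w+e)\le(1+C\eps)\bar f(w)+C\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lower bound is \eqref{eq:coerc}. For the upper bound, put the centers of type $k$ on a cubic lattice of density $m_k$, move them with velocity $z_k/m_k$, and use \eqref{eq:flux}.

(2) Take a sequence which realizes \eqref{eq:def}. After a translation and a change of scale, it is a competitor in every subcube of $Q_0$. Hence $\liminf\E J^\ell(O)\ge\bar f(w)|O|$ for every open cube $O\subset Q_0$, and therefore for every open set $O\subset Q_0$. Since $\E J^\ell(Q_0)\to\bar f(w)$, the measures $\E J^\ell$ converge to $\bar f(w)\,dt\,dx$. Replace $\ell$ by $\ell/3$ and translate.

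(3) To the systems of (2), add agents of type $k$ whose centers rest on a cubic lattice of density $\eps_k$, with an independent uniform shift. An old agent gains at most $C$ neighbors, and gains one with conditional probability at most $C\eps$. A new agent costs at most $C(1+|b|^q+\sum_jn_j(2R)^\theta)$, where the sum is over its old neighbors and the $n_j$ refer to the old system. By $(H_1)$ and $(P_1)$, the expected additional cost in $(1,2)\times(0,1)^d$ is at most $C\eps(\bar f(w)+1)$ in the limit.
\end{proof}

On $Q$, the convergence of $w^L$ means that of $\mu^L$ in $C([0,T];\mathcal M_+(\T^d))^K$ and that of $\zeta^L$ in the norm dual to $C^1(Q)$.

\begin{proposition}\label{prop:low}
Consider systems on $\T^d_L$ with $O(L^d)$ agents and $\sup_L\E J^L(Q)<\infty$. The laws of $w^L$ are tight as $L\to\infty$. If $w^L$ converges in law to $w$, then $w$ satisfies \eqref{eq:ce} almost surely, and
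\[
\E\int_Q\bar f(w)\le\liminf\E J^L(Q).
\]
\end{proposition}

\begin{proof}
The total variations of the $\zeta^L$ are bounded in mean. By H\"older's inequality for the centers, $W_1(\mu_k^L(t),\mu_k^L(s))\le C/L+B_L|t-s|^{1-1/q}$ with $\E B_L^q\le C$. This gives tightness. The limit is a function by \eqref{eq:coerc}, and it satisfies \eqref{eq:ce} by \eqref{eq:ito}.

Let $g\in C_c(\M)$ with $0\le g\le\bar f$, and let $\eta>0$. There is $A$ such that, for every $\hat w\in\M$, every $\ell\ge A$ and every system as in \eqref{eq:def},
\begin{equation}\label{eq:pen}
g(\hat w)\le\eta+\E\big[J^\ell(Q_0)+A\,\mathbf d(w^\ell,\hat w)\big].
\end{equation}
Otherwise we find counterexamples with $A\to\infty$ and $\hat w\to w_*$, and \eqref{eq:def} gives $\bar f(w_*)\le g(w_*)-\eta$, which is false. By conditioning, \eqref{eq:pen} holds with $\E g(\hat w)$ on the left if $\hat w$ is random and known at the initial time.

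Let $\phi_s$ be a mollifier supported in $(0,s)\times B_s$. For $y=(t,x)$ with $s<t<T-s$, the matrix $\hat w=\phi_s*w^L(y)$ is known at time $Lt$. Let $w^L_{y,s}$ be the restriction of $w^L$ to $y+sQ_0$, rescaled to $Q_0$. Then \eqref{eq:pen} with $\ell=sL$ gives
\[
\E g(\phi_s*w^L(y))\le\eta+s^{-d-1}\E J^L(y+sQ_0)+A\,\E\,\mathbf d\big(w^L_{y,s},\phi_s*w^L(y)\big).
\]
Integrate in $y$. The middle term contributes at most $\E J^L(Q)$. The other terms are bounded continuous functions of $w^L$, so we can let $L\to\infty$. We then let $s\to0$. By Lebesgue's differentiation theorem and dominated convergence, the last term vanishes, and $\E\int_Qg(w)\le\eta T+\liminf\E J^L(Q)$. Finally let $\eta\to0$ and $g\uparrow\bar f$.
\end{proof}

\subsection{A priori estimates for a closed group of agents}\label{sec:block}

We now turn the systems of Lemma \ref{lem:f}(2) into closed groups, which can be inserted in another crowd.

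Fix $w\in\cC_+$ with velocities $v_k=z_k/m_k$, and $M$ such that $m_k,|v_k|\le M$. The constants $C$ may depend on $M$. Fix $0<\eta<1/10$, let $0<\tau<1/2$, and set
\[
\eps=\eta^{2q},\qquad\sigma=\eta\tau\ell,\qquad\Lambda_s=\ell[s,1-s]^d\quad(|s|<\tfrac12).
\]
In this paragraph, $o(1)$ denotes a quantity whose upper limit as $\ell\to\infty$, uniformly in $t\in[0,\tau\ell]$, tends to zero as $\tau\to0$ with $\eta$ fixed.

\medskip
\noindent\textbf{Step 1: a random initial time.}
Take the sequence of Lemma \ref{lem:f}(2). Along a subsequence, the measures
\[
\pi^\ell=\ell^{-d-1}\,\E\int_\ell^{5\ell/2}\sum_{X_i\in\Lambda_0}\delta_{a_i-v_{k_i}}\,dt
\]
converge to a measure $\pi$ on $\R^d$ with a finite moment of order $q$. Note that $\pi$ does not depend on $\tau$.

Restart the systems at an independent time, uniform in $(\ell,2\ell)$, which we now call $0$. For every compact $S\subset(-1,2)^d$,
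\begin{equation}\label{eq:slice}
\limsup_{\ell\to\infty}\ \sup_{t\le\tau\ell}\ \ell^{-d}\,\E\sum_{X_i(t)\in\ell S}f_i(t)\le(1+\tau)\bar f(w)|S| .
\end{equation}
By $(H_1)$ and $(P_1)$, the same holds with $1+|a_i|^q+n_i(2R)^\theta$ in place of $f_i$ and $C|S|$ on the right. In particular, $\mu_k^\ell(0)(S)$ has a bounded moment of order $1+\theta$.

We still have $w^\ell\to w$ in probability. By \eqref{eq:ito} and \eqref{eq:slice},
\[
\limsup_{\ell\to\infty}\E\big|\langle\mu_k^\ell(s)-\mu_k^\ell(0),\varphi\rangle\big|\le C_\varphi s .
\]
Averaging over small $s$ shows that $\mu_k^\ell(0)\to m_k\,dx$ in probability, vaguely on $(-1,2)^d$.

\medskip
\noindent\textbf{Step 2: definition of the group.}
Let $I=\{i:X_i(0)\in\Lambda_0\}$. If this set has more than $(KM+1)\ell^d$ elements, an event whose probability tends to zero, we take $I=\emptyset$ instead. For $i\in I$, start the process $Z_i$ at time $0$, and set
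\[
T_i=\inf\{t:\dist(\xi_i(t),\Lambda_0)=\eps\ell\},\qquad\tilde\xi_i(t)=\xi_i(t\wedge T_i).
\]
We say that $i$ is \emph{stopped} when $t\ge T_i$.

Stopped agents could accumulate on a surface, so we disperse the agents as they leave $\Lambda_0$. Let $r(y)=\frac12\dist(y,\Lambda_0)$, let the $U_i$ be uniform in the unit ball and independent of each other and of everything else, and define
\begin{equation}\label{eq:Y}
Y_i=\tilde\xi_i+r(\tilde\xi_i)U_i+Z_i,\qquad i\in I .
\end{equation}
For large $\ell$, these paths stay in $\Lambda_{-2\eps}$. They solve \eqref{eq:sde} with controls $a_i'$ such that $|a_i'|\le2(|a_i|+|b_i|)$ before $T_i$ and $a_i'=b_i$ afterwards. Primes will refer to this new system.

If $\tilde\xi_i\notin\Lambda_0$, then $\tilde\xi_i+r(\tilde\xi_i)U_i\notin\Lambda_0$. If $\tilde\xi_i$ is in the interior of $\Lambda_0$, then $(Y_i,a_i')=(X_i,a_i)$.

At a given time, we call $i\in I$ \emph{inner} if it is not stopped and $X_i\in\Lambda_\eps$, and \emph{outer} otherwise. We call an agent $j$ of the original system \emph{missing} if $X_j\in\Lambda_{\eps/2}$ and $j$ is either stopped or not in $I$.

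\medskip
\noindent\textbf{Step 3: few agents are stopped or missing.}
The number of stopped agents is at most $(\eps\ell)^{-1}\sum_{i\in I}\int_0^{T_i\wedge\tau\ell}|\dot\xi_i|\,dt$. Its expectation is at most $C\eps^{-1}\tau\ell^d$, by \eqref{eq:slice} and Lemma \ref{lem:Z}.

Let $\chi\in C_c^\infty((0,1)^d)$ be nonnegative and equal to $1$ on $[\eps/2,1-\eps/2]^d$. At $t=0$, the sum $\sum_{j\notin I}\chi(X_j/\ell)$ vanishes outside the exceptional event of Step 2. By the moment bound of Step 1, its expectation is negligible with respect to $\ell^d$. By It\^o's formula and \eqref{eq:slice}, this expectation increases by at most $C_\eps\tau\ell^d$ up to time $\tau\ell$. Therefore
\begin{equation}\label{eq:few}
\E\,\#\{\text{stopped or missing agents}\}\le o(1)\,\ell^d .
\end{equation}

\medskip
\noindent\textbf{Step 4: the cost of the group.}
For an inner agent and large $\ell$, we have $a_i'=a_i$ and $\omega_i'\le\omega_i$, with equality unless $i$ has a missing neighbor. If $j$ is a neighbor of $i$, then $n_j(R)\le n_i(2R)$. Hence, for any $B>0$, the number of inner agents with a missing neighbor is at most
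\[
B\,\#\{\text{missing agents}\}+B^{-\theta}\sum_{i\text{ inner}}n_i(2R)^\theta .
\]
Since $B$ is arbitrary, the expected number of such agents is $o(1)\ell^d$. Using $(H_2)$ with an arbitrary $\delta$, and \eqref{eq:slice}, we get
\begin{equation}\label{eq:inner}
\E\sum_{i\text{ inner}}f_i'\le(\bar f(w)+o(1))\,\ell^d .
\end{equation}

Let $G$ be the set of the $i\in I$ which are not stopped and satisfy $X_i\notin\Lambda_{2\eps}$. These agents lie in a layer of volume $C\eps\ell^d$. Every outer agent is stopped or belongs to $G$. By \eqref{eq:slice} and \eqref{eq:few}, with the Cauchy--Schwarz inequality and Lemma \ref{lem:Z} for the $b_i$,
\begin{equation}\label{eq:outer}
\E\sum_{i\text{ outer}}(1+|a_i'|^q)\le(C\sqrt\eps+o(1))\,\ell^d .
\end{equation}

The new neighbors of an outer agent are also stopped or in $G$, so
\[
\sum_{i\text{ outer}}n_i'(R)^\theta\le CP\big((Y_i)_{i\in G}\big)+CP\big((Y_i)_{i\text{ stopped}}\big).
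\]
We average over the $U_i$ and use $(P_3)$. For $|u|\le1$, the map $y\mapsto y+r(y)u$ divides distances by at most $2$. Thus Jensen's inequality and $(P_2)$ give
\[
\E_UP\big((Y_i)_{i\in G}\big)\le C\int_{B_1}P\big((\xi_i+r(\xi_i)u+Z_i)_{i\in G}\big)\,du\le CP\big((X_i)_{i\in G}\big).
\]
The expectation of the last quantity is at most $C\eps\ell^d$.

A stopped agent is uniformly distributed in a ball of radius $\eps\ell/2$. As $|I|\le C\ell^d$, the average over the $U_i$ of the number of stopped agents in a unit cube is at most $C\eps^{-d}$. By $(P_3)$ and \eqref{eq:few}, their contribution is $o(1)\ell^d$. Altogether,
\begin{equation}\label{eq:cost}
\E F'(t)\le(\bar f(w)+C\sqrt\eps+o(1))\,\ell^d,\qquad\E\sum_{Y_i(t)\notin\Lambda_\eta}f_i'(t)\le(C\eta+o(1))\,\ell^d .
\end{equation}
For the second bound, the inner agents are estimated by $(H_1)$ and \eqref{eq:slice}. In particular, $\E P(Y(t))\le(C+o(1))\ell^d$ for every $t\le\tau\ell$.

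\medskip
\noindent\textbf{Step 5: the displacement of the group.}
Let $Y(0)+\tau\ell v$ be the configuration with points $Y_i(0)+\tau\ell v_{k_i}$. The individual velocities may be far from $v_{k_i}$. We claim that nevertheless, along a subsequence,
\begin{equation}\label{eq:disp}
\E D\big(Y(0)+\tau\ell v,\,Y(\tau\ell)\big)\le(C\sqrt\eps+o(1))\,(\tau\ell)^q\ell^d .
\end{equation}

Fix a type $k$ and consider only the agents of this type. Define a random measure in the variables $(t,x,u)\in[0,\tau]\times\R^d\times\R^d$ by
\[
\Pi_{\rm in}^\ell=\ell^{-d}\sum_{i\text{ inner}}\delta_{(Y_i(\ell t)/\ell,\ a_i'(\ell t)-v_k)}\,dt .
\]
Define $\Pi_{\rm out}^\ell$ likewise from the outer agents. Define $\Pi_{\rm mis}^\ell$ from the original positions and controls of the missing agents located in $\Lambda_\eps$.

These measures have uniformly bounded supports in $(t,x)$. Their masses and their moments of order $q$ in $u$ are bounded in mean. By Skorokhod's theorem we may assume, along a subsequence, that almost surely these moments stay bounded, the three measures converge to limits $\Pi_{\rm in},\Pi_{\rm out},\Pi_{\rm mis}$, and the rescaled empirical measures of $Y(0)$ and $Y(\tau\ell)$ converge to limits $\lambda_0,\lambda_\tau$. First moments in $u$ then pass to the limit.

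For such a measure $\Pi$, let $\lambda$ be its marginal in $(t,x)$, let $\bar u(t,x)$ be the conditional mean of $u$, and set $\cB(\Pi)=\int|\bar u|^qd\lambda$. By Jensen's inequality, $\cB$ is subadditive and $\cB(\Pi)\le\int|u|^qd\Pi$.

By \eqref{eq:ito}, the marginal of $\Pi_{\rm in}+\Pi_{\rm out}$ solves the continuity equation with velocity $v_k+\bar u$ and end values $\lambda_0,\lambda_\tau$. The Benamou--Brenier inequality \cite[Theorem 8.3.1]{AGS} bounds $W_q^q$ between the end values of a solution of a continuity equation on $[0,\tau]$ by $\tau^{q-1}$ times the integral of the $q$th power of its speed. In the frame moving with velocity $v_k$, it gives
\begin{equation}\label{eq:BB}
W_q^q\big(\lambda_0(\cdot-\tau v_k),\lambda_\tau\big)\le\tau^{q-1}\Big(\cB(\Pi_{\rm in})+\int|u|^qd\Pi_{\rm out}\Big).
\end{equation}
By \eqref{eq:outer} and Fatou's lemma, the last integral has mean at most $(C\sqrt\eps+o(1))\tau$.

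The measure $\Pi_{\rm in}^\ell+\Pi_{\rm mis}^\ell$ accounts for all the original agents of type $k$ in $\Lambda_\eps$. By \eqref{eq:slice}, its limit does not charge the boundary of $[0,\tau]\times[\eps,1-\eps]^d$. Since $w^\ell\to w$ and $z_k=m_kv_k$, the vector measures $\bar u\lambda$ associated with $\Pi_{\rm in}$ and $\Pi_{\rm mis}$ are opposite. From $s^q\le(2B)^{q-1}s+2^q(s-B)_+^q$ and Jensen's inequality, we deduce
\[
\cB(\Pi_{\rm in})\le(2B)^{q-1}\int|u|\,d\Pi_{\rm mis}+2^q\int(|u|-B)_+^q\,d\Pi_{\rm in}.
\]
The first integral has mean $o(1)\tau$, by H\"older's inequality, \eqref{eq:slice} and \eqref{eq:few}. The marginal of $\E\Pi^\ell_{\rm in}$ in $u$ is at most $\tau\pi^\ell$. So the second integral has mean at most $\tau\int(|u|-B)_+^qd\pi$. Since $B$ is arbitrary and $\pi$ does not depend on $\tau$, we obtain $\E\cB(\Pi_{\rm in})=o(1)\tau$.

Finally, the contribution of type $k$ to $\ell^{-d-q}D$ in \eqref{eq:disp} is bounded and converges to the left side of \eqref{eq:BB}. This proves \eqref{eq:disp}.

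\medskip
We summarize these estimates. For a system $Y$ on $[0,\tau\ell]$, with costs $f_i$ and $F$, set
\begin{multline*}
\cR=\int_0^1F\,dt+\int_0^{\tau\ell}\sum_{Y_i\notin\Lambda_\eta}f_i\,dt+\sigma P(Y(0))+\sigma P(Y(\tau\ell))\\
+\sigma^{1-q}D\big(Y(0)+\tau\ell v,Y(\tau\ell)\big).
\end{multline*}

\begin{proposition}\label{prop:block}
For every small enough $\tau$, there is a sequence $\ell\to\infty$ of systems $Y$ in $\R^d$, with deterministic initial positions, such that:
\begin{enumerate}
\item $Y_i(t)\in\Lambda_{-\eta}$ for all $i$ and $t\le\tau\ell$;
\item $\mu_k^\ell(0)\to m_k\mathbf 1_{[0,1]^d}\,dx$ weakly, for every $k$;
\item $\E\big[\int_0^{\tau\ell}F\,dt+\eta^{-1/2}\cR\big]\le(\bar f(w)+C\sqrt\eta)\,\tau\ell^{d+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the system \eqref{eq:Y}, the estimates \eqref{eq:cost} and \eqref{eq:disp}, with $\sqrt\eps=\eta^q$, give $\E\cR\le C\eta\tau\ell^{d+1}$ for small $\tau$ and large $\ell$. Hence (1) and (3) hold, and (2) holds in probability.

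Condition on the information available at time $0$. The random variable in (3) is nonnegative. We can therefore choose outcomes for which (2) holds and the conditional expectation exceeds the unconditional one by at most a factor tending to $1$. The Brownian motions of the agents outside $I$ become part of the auxiliary variable.
\end{proof}

We call these systems \emph{blocks}.

\subsection{The upper bound for smooth flows}

\begin{proposition}\label{prop:up}
Let $w:Q\to\cC_+$ be a smooth solution of \eqref{eq:ce}, and let $N_k^L/L^d\to\int m_k(0)$. There are systems on $\T^d_L$, with $N_k^L$ agents of type $k$, such that $w^L\to w$ in probability and
\[
\limsup\E J^L(Q)\le\int_Q\bar f(w).
\]
At times $0$ and $LT$, their centers form deterministic configurations, up to relabeling, with a bounded number of points per unit cube. The initial one satisfies $P\le CL^d\int(1+|m(0)|^{1+\theta})$ for large $L$, with $C$ independent of $w$.
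\end{proposition}

\begin{proof}
\textbf{Step A: reference paths.}
Cut $\T^d_L$ into cubes of side close to $\sqrt L$. In the cube centered at $Lx$, put points of type $k$ on a cubic lattice of density $m_k(0,x)$. Then delete $o(L^d)$ points, or add $o(L^d)$ points at mutual distances at least $1$, in order to have exactly $N_k^L$ of them. This configuration satisfies the stated bound on $P$. From now on the constants $C$ may depend on $w$, but not on the parameter $\eta$ below.

Transport the points of type $k$ by the velocity field $(z_k/m_k)(t/L,\cdot/L)$. We obtain deterministic paths $\gamma_j$, with speeds at most $C$ and at most $C$ points per unit cube. Their rescaled densities and fluxes converge to $w$.

By default, each reference path is followed by the center of one agent. We now replace this motion by blocks in most of the space-time domain.

\textbf{Step B: choice of the blocks.}
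Fix a small $\eta$. Let $w^0$ belong to the compact range of $w$, and let $v^0$ be its velocities. We choose successively:
\begin{itemize}
\item $\tau$ so small that Proposition \ref{prop:block} applies to $w^0$, and that a reference path moves by at most $\eta\ell/4$ in time $3\tau\ell$;
\item a block $Y$ for $w^0$, with $\ell$ large;
\item $\delta$ so small that $|w'-w^0|<\delta$ implies $\bar f(w^0)\le\bar f(w')+\eta$ and $|v'-v^0|\le\eta$, where $v'$ denotes the velocities of $w'$.
\end{itemize}
The last choice uses only the lower semicontinuity of $\bar f$. One more requirement on $\ell$ and $\delta$ appears in \eqref{eq:select}. These parameters stay fixed as $L\to\infty$.

By compactness, $Q$ splits into finitely many boxes, on each of which $|w-w^0|<\delta$ for one such $w^0$. Tile each dilated box, up to a negligible volume, by translates of the cylinder $[0,\tau\ell+2\sigma]\times\Lambda_{-2\eta}$. We describe what happens in one cylinder, in its own coordinates.

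Pull back the base of the cylinder to the initial time by the flow of each type. We discard the cylinder if one of these sets meets two cubes of Step A, or contains an added or deleted point. The discarded fraction tends to zero as $L\to\infty$.

In a remaining base, the reference points of type $k$ differ by $o(1)$ from the points of an affine lattice. This lattice has a fundamental cell of diameter at most $C$, and a density within $\delta+o(1)$ of $m_k^0$. Among these points, select as many as the block has agents of type $k$, taking the closest to the center of $\Lambda_0$ in the supremum norm.

By Proposition \ref{prop:block}(2), the rescaled empirical measures of the selected points and of $Y(0)$ are both close to $m_k^0\mathbf 1_{[0,1]^d}\,dx$. So if $\ell$ is large and $\delta$ is small, the selection $\gamma$ satisfies, for large $L$,
\begin{equation}\label{eq:select}
\begin{gathered}
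\gamma(0)\subset\Lambda_{-\eta/8},\qquad\gamma(0)\text{ contains all the reference points in }\Lambda_{\eta/8},\\
D(\gamma(0),Y(0))\le\sigma^q\ell^d .
\end{gathered}
\end{equation}

\textbf{Step C: insertion.}
The agents on the selected paths go through three phases.
\begin{enumerate}
\item They perform a transfer from $\gamma(0)$ to $Y(0)$ in time $\sigma$.
\item For a time $\tau\ell$ they imitate the block. We simulate $Y$ with a fresh copy of its auxiliary variable, and drive $Y_i$ by the Brownian increments of the agent matched to $Y_i(0)$. Giving this agent the same label, we set
\[
X_i(\sigma+t)=Y_i(t)+(1-t)_+Z_i(\sigma),\qquad0\le t\le\tau\ell .
\]
\item They perform a transfer from their current centers to $\gamma(\tau\ell+2\sigma)$ in time $\sigma$. Each then follows the reference path that it has reached.
\end{enumerate}
The second phase is a synchronous coupling, a classical device which is also used in \cite{Mu}. The labels are known when this phase begins, so the simulated block has the right law. The controls are nonanticipative. The selected agents stay within distance $2$ of $\Lambda_{-\eta}$, so different blocks do not interact.

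\textbf{Step D: the cost.}
We estimate the cost of the agents located in the cylinder. We set aside for the moment the terms $C|b_i|^q$, which occur only for agents that are not imitating a block.

By \eqref{eq:select} and the choice of $\delta$,
\[
D\big(Y(0)+\tau\ell v^0,\gamma(\tau\ell+2\sigma)\big)\le C\sigma^q\ell^d .
\]
By \eqref{eq:transfer}, $(P_2)$ and the triangle inequality for $D^{1/q}$, the first and third phases cost at most $C\cR+C\sigma\ell^d$. The first unit of time of the second phase costs at most $C\int_0^1F\,dt+C\ell^d$, where $F$ is the cost of the block.

During the rest of the second phase, the agents on reference paths are outside $\Lambda_{\eta/2}$. The agents in $\Lambda_{3\eta/4}$ therefore pay exactly their cost in the block. All the neighbors of the other agents are outside $\Lambda_\eta$. By $(H_1)$, $(P_1)$ and $(P_2)$, these other agents pay at most $C\eta\ell^d+C\sum_{Y_i\notin\Lambda_\eta}f_i$ per unit time, where the $f_i$ are the costs in the block.

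The total is at most $\int_0^{\tau\ell}F\,dt+C\cR+C\eta\tau\ell^{d+1}$. If $\eta$ is so small that $C\le\eta^{-1/2}$, Proposition \ref{prop:block} bounds its expectation by $(\bar f(w^0)+C\sqrt\eta)\tau\ell^{d+1}$.

The agents spend a fraction at most $C\eta+o(1)$ of their total time outside the second phases. By the Cauchy--Schwarz inequality and Lemma \ref{lem:Z}, the terms set aside contribute at most $C\sqrt\eta+o(1)$ to $\E J^L(Q)$. The remaining cost outside the cylinders in use is $o(1)$. Hence
\[
\limsup_{L\to\infty}\E J^L(Q)\le\int_Q\bar f(w)+C\sqrt\eta .
\]

\textbf{Step E: convergence of the flow.}
At each time, the agents can be matched with the reference points within a distance independent of $L$. Hence $\mu^L\to m$. In each cylinder, the selected centers of each type have exactly the same total displacement as the selected reference paths. A macroscopic test function varies by $O(1/L)$ on the cylinder, so \eqref{eq:flux} gives $\zeta^L\to z$. A diagonal argument as $\eta\to0$ ends the proof.
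\end{proof}

We say that $g$ is \emph{Div-quasiconvex} on a convex set $O\subset\M$ if
\[
g\Big(\int_{Q_0}\psi\Big)\le\int_{Q_0}g(\psi)
\]
for every smooth $\Z^{d+1}$-periodic solution $\psi$ of \eqref{eq:ce} with values in $O$.

\begin{corollary}\label{cor:qc}
The function $\bar f$ is Div-quasiconvex on $\cC_+$. It is convex on every segment $[w,w']\subset\cC$ such that $w'-w$ has rank at most $d$. It is locally Lipschitz on each set $\{w\in\cC:m_k>0\iff k\in S\}$, with $S\subset\{1,\dots,K\}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:up} with $T=1$ to the flows $\psi(jt,jx)$, and let $j\to\infty$ slowly with $L$. The resulting systems converge to the constant $\int_{Q_0}\psi$, and the upper limit of their costs is at most $\int_{Q_0}\bar f(\psi)$. Proposition \ref{prop:low} gives the first assertion.

The rest is the usual lamination argument. Let $w,w'\in\cC_+$ satisfy $(w'-w)\kappa=0$ for some $\kappa\in\Z^{d+1}\setminus\{0\}$. Take $\psi(y)=w+\chi(\kappa\cdot y)(w'-w)$, where $\chi$ is smooth and $1$-periodic, takes its values in $[0,1]$, has a prescribed mean, and equals $0$ or $1$ outside a set of small measure. Since $\bar f$ is locally bounded on $\cC_+$, it is convex on $[w,w']$.

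This applies to the coordinate directions of $\M$. So $\bar f$ is separately convex, hence locally Lipschitz, on $\cC_+$. The matrices with a nonzero integer vector in their kernel are dense among those of rank at most $d$. This proves the second assertion in $\cC_+$.

By lower semicontinuity and Lemma \ref{lem:f}(3), $\bar f(w+e)\to\bar f(w)$ for $w\in\cC$, when $e$ has rows $(\eps,0)$ and $\eps\downarrow0$. The second assertion thus extends to $\cC$. The third follows from separate convexity.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}\label{th:conv}
Assume $(H_0)$--$(H_2)$, with arbitrary $d,K\ge1$, $\nu\ge0$ and $T>0$.
\begin{enumerate}
\item For any controls with $\sup_L\E J^L(Q)<\infty$, the laws of $w^L$ are tight. If $w^L\to w$ in law along a subsequence, then $w$ is almost surely admissible, and along this subsequence $\E\int_Q\bar f(w)\le\liminf\E J^L(Q)$.
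\item For every admissible flow $w$, there are controls such that $w^L\to w$ in probability and $\E J^L(Q)\to\int_Q\bar f(w)$.
\item $V^L\to V$, and the infimum in \eqref{eq:V} is attained. If the controls are optimal in \eqref{eq:VL} up to $o(1)$, every limit in law of $w^L$ is almost surely a minimizer of \eqref{eq:V}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is Proposition \ref{prop:low}.

For (2), let $\bar w$ have rows $(\bar m_k,0)$, and set $w_\delta=(1-\delta)w+\delta\bar w$. By Lemma \ref{lem:f}(3) and the last assertion of Corollary \ref{cor:qc}, $\limsup_{\delta\to0}\bar f(w_\delta)\le\bar f(w)$ almost everywhere. Since $\bar f(w_\delta)\le C(\Phi(w)+1)$, the same inequality holds for the integrals.

Extend $w_\delta$ by $(m_\delta(0),0)$ for $t<0$, and convolve it with a mollifier $\phi_s$ supported in $(0,s)\times B_s$. The function $\bar f$ is continuous on $\cC_+$, and $\bar f(\phi_s*w_\delta)\le C\phi_s*\Phi(w_\delta)$, which converges in $L^1$. Hence $\int_Q\bar f(\phi_s*w_\delta)\to\int_Q\bar f(w_\delta)$.

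We thus obtain smooth solutions $w^j:Q\to\cC_+$ of \eqref{eq:ce}, with masses $\bar m_k$, such that
\[
w^j\to w,\qquad\limsup_j\int_Q\bar f(w^j)\le\int_Q\bar f(w),\qquad\sup_j\|m^j(0)\|_{L^{1+\theta}}<\infty .
\]
Let $e_j=\sum_kW_q^q(m_{0,k},m_k^j(0))$, and choose $s_j\to0$ such that $s_j^{1-q}e_j\to0$.

During the time $s_jL$, perform a transfer from the given positions to the initial configuration of Proposition \ref{prop:up} for $w^j$. By \eqref{eq:transfer} and $(H_0)$, this contributes at most $C(s_j^{1-q}e_j+s_j)$ to the cost in the limit $L\to\infty$. Its contributions to the flux and to the displacement also vanish as $j\to\infty$. Then follow the construction of Proposition \ref{prop:up}, delayed by $s_jL$. This is allowed because the construction uses only the bounds in Lemma \ref{lem:Z}, and not the initial value of the $Z_i$. A diagonal argument and (1) give (2).

The flow $(m_0,0)$ is admissible, so $V<\infty$. By (2), $\limsup V^L\le V$. For almost optimal controls, (1) shows that every subsequence has a further subsequence along which $w^L\to w$ in law and
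\[
\liminf V^L\ge\E\Big[\int_Q\bar f(w)+h(m)\Big]\ge V .
\]
This proves (3).
\end{proof}

\section{Uniqueness}

\subsection{A sufficient condition: at most $d$ populations}

Two matrices with the same first column differ by a matrix of rank at most $d$. By Corollary \ref{cor:qc}, $\bar f$ is therefore always convex in $z$. Thus
\[
\bar f(m,z)=\sup_p\Big(\cH(m,p)-\sum_kp_k\cdot z_k\Big),
\]
and the Hamiltonian \eqref{eq:H} is concave in $p$. It follows that $\cH$ is convex in $m$ for every $p$ if and only if $\bar f$ is convex. This is the non strict form of the condition in \cite{AL}.

\begin{theorem}\label{th:uniq}
Assume $(H_0)$--$(H_2)$ and $K\le d$.
\begin{enumerate}
\item The Lagrangian $\bar f$ is convex, and $\cH$ is convex in $m$ and concave in $p$.
\item If $h$ is strictly convex, all the minimizers of \eqref{eq:V} have the same density $m$. For all controls which are optimal up to $o(1)$, $\mu^L\to m$ in probability.
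\item If $m_0$ is constant, then
\[
\cH(m_0,p)=\lim_{L\to\infty}L^{-d-1}\inf\E\int_0^L\sum_i\big(f_i+p_{k_i}\cdot a_i\big)\,dt .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Every matrix of $\M$ has rank at most $K\le d$, so (1) follows from Corollary \ref{cor:qc}. The admissible flows form a convex set, so (2) follows from (1) and Theorem \ref{th:conv}.

For (3), take $T=1$. By $(H_1)$, almost optimal controls have bounded cost, and $\zeta^L(Q)$ has a bounded moment of order $q$. By Theorem \ref{th:conv}(1)--(2), the limit is the minimum of $\int_Q(\bar f(w)+\sum_kp_k\cdot z_k)$ over the admissible flows. By Jensen's inequality, a constant flow attains this minimum.
\end{proof}

For instance, the congestion costs of the Example give a convex Lagrangian for two populations in the plane, for every exponent $\alpha$ and all kernels $\rho_{kl}$.

\subsection{Back to the individual costs}\label{sec:inv}

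We now prove a converse of Corollary \ref{cor:qc}. The construction uses interactions of large range, in the spirit of J. Lebowitz and O. Penrose \cite{LP}.

\begin{theorem}\label{th:inv}
Let $g$ be Div-quasiconvex on $\M$, with $g(0)=0$ and, for some $r\ge2$,
\[
|g(w)-g(w')|\le C(1+|w|+|w'|)^{r-1}|w-w'| .
\]
For every $\nu\ge0$, there are costs satisfying $(H_1)$ and $(H_2)$ whose effective Lagrangians converge to $g$ locally uniformly on $\cC_+$.
\end{theorem}

\begin{proof}
\textbf{Step A: the costs.}
Let $q=\theta=2r$, $R\ge4$ and $\delta\in(0,1)$. Let $\rho$ be a smooth probability density supported in $B_{1/2}$, and $\rho_R=R^{-d}\rho(\cdot/R)$. Let $u(x)\in\M$ have rows $\sum_{k_i=k}\rho_R(x-X_i)(1,a_i)$. Set $s_i=R^{-d}n_i(R)$ and
\[
f_i=\int g(u(x))\,\frac{\rho_R(x-X_i)(1+|a_i|)^r}{S(x)}\,dx+\delta\big(|a_i|^q+s_i^q\big),
\]
where $S(x)=\sum_j\rho_R(x-X_j)(1+|a_j|)^r$. This is a function of $(k_i,a_i,\omega_i)$, and
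\[
F=\int g(u)\,dx+\delta G,\qquad G=\sum_i\big(|a_i|^q+s_i^q\big).
\]
On the support of $\rho_R(\cdot-X_i)$, we have $|u|\le S$ and, by H\"older's inequality, $|u|^r\le Cs_i^{r-1}S$. The first term of $f_i$ is thus bounded in absolute value by $C(1+|a_i|)^r(1+s_i)^{r-1}$, which is of lower order than $|a_i|^q+s_i^q$. Hence $(H_1)$ and $(H_2)$ hold. Moreover, for $N$ agents,
\begin{equation}\label{eq:G}
F\ge\tfrac\delta2G-C_\delta N,\qquad\text{with $C_\delta$ independent of $R$.}
\end{equation}

\textbf{Step B: removing the noise.}
Use Lemma \ref{lem:Z} with $\varrho=\sqrt R$, and let $\xi_i$ be the corresponding centers. The field $\tilde u$ with rows $\sum_{k_i=k}\rho_R(x-\xi_i)(1,\dot\xi_i)$ solves \eqref{eq:ce} exactly. With $e_i=R^{-1/2}(1+|a_i|)+|b_i|$, we have
\begin{gather*}
|u-\tilde u|(x)\le CR^{-d}\sum_{|X_i-x|\le R}e_i,\\
\int|u-\tilde u|^rdx\le C\sum_ie_i^r\big(R^{-d}n_i(2R)\big)^{r-1}.
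\end{gather*}
The same bounds hold for $u$, with $1+|a_i|$ in place of $e_i$.

Suppose that $T\le1$, $N\le BL^d$ and $\E\int_0^{LT}G\,dt\le BL^{d+1}$. By the Cauchy--Schwarz inequality and $(P_1)$, the expected space-time integrals of $|u|^r$ and $R^{r/2}|u-\tilde u|^r$ are at most $C_BL^{d+1}$. Therefore
\begin{equation}\label{eq:noise}
L^{-d-1}\,\E\int_0^{LT}\!\!\int|g(u)-g(\tilde u)|\,dx\,dt\le C_BR^{-1/2}.
\end{equation}

\textbf{Step C: the two bounds.}
Let $w=(m,z)$ range over a compact subset of $\cC_+$. Put the centers of type $k$ on a cubic lattice whose density tends to $m_k$, and move them with velocity $z_k/m_k$. Then $\tilde u$ is a Riemann sum, and $|\tilde u-w|\le C/R$ for large $L$. Also $\E G\le CL^d$. Proposition \ref{prop:low} and \eqref{eq:noise} give
\[
\bar f(w)\le g(w)+C\delta+CR^{-1/2}.
\]

Conversely, let $T\in(\frac12,1)$, and take the systems of Proposition \ref{prop:up} for the constant flow $w$. By \eqref{eq:G} and the last bound, they satisfy \eqref{eq:noise} with $B$ depending on $\delta$, but not on $R$ or $T$. Rescale $\tilde u$ to $Q$. Its densities $\tilde m(0)$ and $\tilde m(T)$ are bounded, uniformly in $L$ and $T$, and converge weakly to $m$.

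Extend $\tilde u$ to $[T,1]$ by interpolating the densities linearly from $\tilde m(T)$ to $\tilde m(0)$, with the flux
\[
(1-T)^{-1}\nabla\Delta^{-1}\big(\tilde m(T)-\tilde m(0)\big).
\]
This flux tends to zero uniformly as $L\to\infty$. We obtain a periodic solution of \eqref{eq:ce} in $L^r$. Its mean converges in probability to $(m,Tz)$ and has a bounded moment of order $2r$. By mollification, the Div-quasiconvexity inequality applies to it. Taking expectations, we get
\[
T\bar f(w)\ge g(m,Tz)-C(1-T)-C_\delta R^{-1/2}.
\]
Let $T\to1$. It remains to choose $\delta$ small, and then $R$ large.
\end{proof}

\begin{remark}
Let $g\ge0$ be convex on $\cC$, with $g(0)=0$. The functions $\inf_{w'\in\cC}(g(w')+j|\cdot-w'|)$ are convex and Lipschitz on $\M$, and vanish at $0$. For large $j$ they agree with $g$ on any given compact subset of $\cC_+$. So every such $g$ is a limit of effective Lagrangians. For $K\le d$, convexity is thus the only structural restriction. For $K>d$, Corollary \ref{cor:qc} concerns fields with values in $\cC_+$, whereas Theorem \ref{th:inv} requires Div-quasiconvexity on all of $\M$.
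\end{remark}

\subsection{More than $d$ populations}

\begin{theorem}\label{th:non}
Let $K\ge d+1$, $\nu\ge0$, $T>0$ and $m_{0,k}\equiv1$ for all $k$. There are a cost satisfying $(H_1)$ and $(H_2)$, and a strictly convex $h$, for which \eqref{eq:V} has minimizers with different densities. In particular $\bar f$ is not convex, and $\cH(\cdot,p)$ is not convex for some $p$.
\end{theorem}

\begin{proof}
For $w\in\M$, let $A(w)$ be the symmetric part of the square matrix formed by the first $d+1$ rows. We use a variant of a quadratic form of L. Tartar \cite{Ta}:
\[
\mathcal Q(w)=d\,|A(w)|^2-(\tr A(w))^2 .
\]
If $w\kappa=0$ for some $\kappa\ne0$, then $\kappa\cdot A(w)\kappa=0$. The trace is then a sum of $d$ diagonal entries in a suitable orthonormal basis, so $\mathcal Q(w)\ge0$. By Plancherel's identity, $\mathcal Q$ is Div-quasiconvex.

Let $\lambda\in2\pi\mathbb N$. Define a field $\psi(t,x)\in\M$ whose upper left block is
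\[
\begin{pmatrix}\sinh\lambda t\,\cos\lambda x_1&-\cosh\lambda t\,\sin\lambda x_1\\ \sinh\lambda t\,\sin\lambda x_1&\cosh\lambda t\,\cos\lambda x_1\end{pmatrix}.
\]
Its entries $(k,k)$ for $3\le k\le d+1$ are $\cosh\lambda t\,\cos\lambda x_1$, and all its other entries vanish. This field solves \eqref{eq:ce}, and its densities vanish at $t=0$. We have $A(\psi)=\cosh\lambda t\,\cos\lambda x_1\,\mathrm{Id}+O(e^{-\lambda t})$, so
\[
\mathcal Q(\psi)=-(d+1)\cosh^2\lambda t\,\cos^2\lambda x_1+O(1),
\]
uniformly in $\lambda$. Fix $\lambda$ large and then $\eps>0$ small, so that $\int_Q(\mathcal Q(\psi)+\eps|\psi|^2)<0$.

Let $\bar w=(m_0,0)$, and set
\[
g(w)=\mathcal Q(w-\bar w)+\eps|w-\bar w|^2-c,
\]
where $c$ is chosen so that $g(0)=0$. For small $s>0$, the flow $w^*=\bar w+s\psi$ is admissible, has compact range in $\cC_+$, and satisfies $\int_Qg(w^*)<Tg(\bar w)$. On the other hand, $g(m_0,z)\ge g(\bar w)+\eps|z|^2$.

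Approximate $g$ by effective Lagrangians, using Theorem \ref{th:inv}. These are convex in $z$, so their minima over $z$ at $m=m_0$ converge to $g(\bar w)$. One of them therefore satisfies
\[
\int_Q\bar f(w^*)<T\min_z\bar f(m_0,z).
\]
Take
\[
h(m)=\eps'\sum_k\sum_{j\in\Z^d}e^{-|j|}\int_0^T|\hat m_k(t,j)|^2dt ,
\]
where the $\hat m_k(t,j)$ are the Fourier coefficients. This function is strictly convex and invariant under translations in $x$. For small $\eps'>0$, the flow $w^*$ is strictly cheaper than every admissible flow with density $m_0$.

A minimizer exists by Theorem \ref{th:conv}. Its density differs from $m_0$, so by conservation of mass it is not constant in $x$. Its translates are minimizers too, and some of them have a different density.
\end{proof}

\section{Pedestrian flows}

The usual models with several populations penalize their coexistence at the same point. In dimension at least two, the cost of coexistence that survives in the limit is bounded in terms of the separate populations alone. Let $\bar f_k$ be the effective Lagrangian of population $k$ in the absence of the others.

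\begin{corollary}\label{cor:lanes}
Assume $(H_1)$, $(H_2)$ and $d\ge2$, with $K$ arbitrary. For all $w\in\cC$ and all positive $\vartheta_1,\dots,\vartheta_K$ with sum $1$,
\[
\bar f(w)\le\sum_k\vartheta_k\,\bar f_k(w_k/\vartheta_k).
\]
\end{corollary}

\begin{proof}
Let $E_k\in\M$ have $w_k/\vartheta_k$ as its row $k$, and zero as its other rows. By \eqref{eq:def}, $\bar f(E_k)\le\bar f_k(w_k/\vartheta_k)$. On the simplex, consider
\[
\phi(s)=\bar f\Big(\sum_ks_kE_k\Big)-\sum_ks_k\bar f(E_k).
\]
This function vanishes at the vertices. Since $E_k-E_l$ has rank at most $2\le d$, Corollary \ref{cor:qc} shows that $\phi$ is convex in the direction of each edge. A point with at least two nonzero coordinates lies on a segment in such a direction, whose endpoints have fewer nonzero coordinates. By induction, $\phi\le0$. Take $s=\vartheta$.
\end{proof}

For two populations in the plane, the underlying pattern consists of moving stripes, each occupied by one population. The condition $(E_1-E_2)\kappa=0$ makes them parallel to the relative velocity $v_1-v_2$. For equal speeds, this is the orientation observed in crossing flows of pedestrians \cite{Mul}. With more populations, the induction produces stripes within stripes.

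As an illustration, add to $f$ a penalty $A$ for every agent that has a neighbor of another type. The $\bar f_k$ do not change, so the new effective Lagrangian is at most $C\Phi$ with $C$ independent of $A$. By Theorem \ref{th:conv}, every admissible flow, however mixed, can be realized at a cost that is bounded uniformly in $A$. In the limit $L\to\infty$, the agents then spend a fraction $O(1/A)$ of their time near another population, and the same is true under optimal controls.

\end{document}
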